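\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}
\usepackage[margin=2.50cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\B}{\mathbb{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tB}{\tilde{B}}
\newcommand{\tg}{{\tilde g}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Sect}{\mathrm{Sect}}
\newcommand{\inj}{\mathrm{inj}}
\newcommand{\conj}{\mathrm{conj}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\cI}{\mathcal{I}}

\title{A short construction of higher order distance-like functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Impera, Rimoldi and Veronelli on the existence of distance-like functions with $k$ controlled derivatives on complete manifolds of possibly unbounded geometry. The function is a sum of cut-offs across thin annuli, and each cut-off comes from a finite sum of bump functions. Once harmonic charts are granted, no differential equation has to be solved or estimated, and there is no induction on $k$. A count of short geodesics treats the collapsed and the non-collapsed case together. Of the four assumptions originally imposed on the growth function, only monotonicity is needed. The density of compactly supported functions in $W^{k,p}$ follows in the same generality.
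\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Distance-like functions of higher order}
On a complete Riemannian manifold $(M,g)$, the distance $r$ from a point $o$ is in general only Lipschitz. For many purposes one needs a smooth substitute, comparable with $r$ at infinity, whose covariant derivatives are bounded in terms of the geometry.

At first order completeness is enough, by work of M. P. Gaffney, \cite{Gaffney}, and of R. E. Greene and H. Wu, \cite{GW}. A bound on the Hessian was obtained by J. Cheeger and M. Gromov, \cite{CG}, when the sectional curvature is bounded. L. F. Tam recovered this by means of the heat flow, which also controls higher derivatives when those of the curvature tensor are bounded; see \cite{Tam} and \cite[Remark 26.50]{Chow}. Second order results under bounds on the Ricci tensor and the injectivity radius, and then for unbounded curvature, appeared in \cite{RV} and \cite{IRV1}. Finally, D. Impera, M. Rimoldi and G. Veronelli treated arbitrary order and unbounded geometry at once in \cite[Theorem 1.2]{IRV2}.

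Their bounds are expressed through a smooth function $\lambda:[0,+\infty)\to[0,+\infty)$ subject to four assumptions. The first one reads
\begin{itemize}
\item[(A1)] for some $R_1>0$, the restriction of $\lambda$ to $[R_1,+\infty)$ is positive and non-decreasing.
\end{itemize}
The others, called (A2), (A3) and (A4), are doubling conditions on $\lambda$ and $\lambda'$ and bounds on the derivatives of $\lambda$. We give a new proof of their theorem, in which these three play no role.

\begin{theorem}\label{th_main}
Let $(M^m,g)$ be a complete Riemannian manifold, $o\in M$, $r\doteq d(\cdot,o)$, and $k\geq 2$ an integer. Let $\lambda:[0,+\infty)\to[0,+\infty)$ be locally bounded and satisfy (A1). Assume that on $M$ either
\begin{itemize}
\item[(a)] $|\nabla^j\Ric|\leq\lambda(r)^{2+j}$ for $0\leq j\leq k-2$, and $\inj\geq i_0/\lambda(r)$ for some $i_0>0$; or
\item[(b)] $|\nabla^j\Ric|\leq\lambda(r)^{2+j}$ for $1\leq j\leq k-2$, and $|\Sect|\leq D^2\lambda(r)^2$ for some $D>0$.
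\end{itemize}
Then $M$ carries a smooth exhaustion function $H$ satisfying everywhere
\begin{itemize}
\item[(i)] $C^{-1}r\leq H\leq\max\{r,1\}$;
\item[(ii)] $|\nabla H|\leq 1$;
\item[(iii)] $|\nabla^jH|\leq C\max\{\lambda(r)^{j-1},1\}$ for $2\leq j\leq k$.
\end{itemize}
The constant $C>1$ depends only on $m$, $k$, $\sup_{[0,R_1]}\lambda$, and $i_0$ or $D$. In particular it is independent of $o$.
\end{theorem}

The only earlier proof known to us is the one in \cite{IRV2}, under (A1)--(A4). It first solves a semilinear elliptic equation, by extending a theorem of D. Bianchi and A. G. Setti, \cite{BS}, which rests on a gradient estimate and on volume comparison. The derivatives of the solution are then bounded by Schauder, Calder\'on--Zygmund and Sobolev estimates, within two nested inductions. These estimates are carried out in the harmonic charts provided by a theorem of M. T. Anderson, \cite{Anderson}. In comparison:
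\begin{itemize}
\item of all these tools we keep only the existence of the charts (Proposition \ref{prop_harm}), a local statement at a fixed scale, and we use it just to write down a bump function and to bound the volume of a ball;
\item cases (a) and (b) are proved together, under a weaker assumption on the conjugate radius (see \eqref{hyp} below);
\item the function $\lambda$ is allowed to jump, to be constant on long intervals, and to grow arbitrarily fast.
\end{itemize}

To explain the strategy, denote by $\conj(U)$ the infimum of the lengths of the geodesic segments contained in $U\subset M$ whose endpoints are conjugate along the segment. All the geometry goes into the following

\begin{proposition}\label{prop_cut}
Let $(M^m,g)$ be complete, $K\subset M$ compact and non-empty, $k\geq 2$ and $\varepsilon>0$. Set $U\doteq\{d(\cdot,K)<\varepsilon\}$ and assume that
\[
\sup_U|\nabla^j\Ric|\leq\varepsilon^{-2-j},\quad 0\leq j\leq k-2,\qquad \conj(U)\geq\varepsilon.
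\]
Then there is $\beta\in C_c^\infty(U)$ such that $0\leq\beta\leq1$, $\beta=1$ in a neighborhood of $K$, and
\[
|\nabla^j\beta|\leq C(m,k)\,\varepsilon^{-j},\qquad 1\leq j\leq k.
\]
\end{proposition}

Consider the easy case in which these assumptions hold on all of $M$ with $\varepsilon=1$. If $\beta_n$ is the cut-off associated with $K=\{r\leq n\}$, then $H$ is the staircase $\sum_{n\geq0}(1-\beta_n)$, up to normalization. In general we use steps of width and height about $2^{-n}$ in the region where $\lambda$ is about $2^n$. At most one step is lost in each such region, so that the total loss is bounded, however $\lambda$ behaves.

As for Proposition \ref{prop_cut}, one would like to add up bump functions centered near $K$. When $M$ is collapsed, good bump functions are at first available only on the tangent spaces. Projecting them to $M$ multiplies their bounds by the number $N(x,y)$ of short geodesics from the center $x$ to the point $y$, which can be arbitrarily large. However $N$ is symmetric, so its integral in $x$ is the volume of a ball in $T_yM$, and this is of unit size. It is therefore enough to weight the centers by volume.

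Several ingredients have a history. Bump functions in harmonic charts were used by E. Hebey for the density problem in bounded geometry, \cite{Hebey}. Averaging over tangent balls to deal with collapse goes back to \cite{CG}, and counting preimages under the exponential map to J. Cheeger, M. Gromov and M. Taylor, \cite{CGT}. Harmonic charts on tangent balls under a conjugate radius bound are used by X. Dai, G. Wei and R. Ye, \cite{DWY}, and by P. Petersen, G. Wei and R. Ye, \cite{PWY}, who also average bump functions over their centers. Such charts have recently been combined with a count of preimages in \cite{DLR}, to prove spectral inequalities. F. He, \cite[Section 2]{He}, glues along annuli to control the Laplacian of a distance-like function under an arbitrary monotone Ricci lower bound, the bound being evaluated at a multiple of $r$. Our way of discarding a set of radii of finite measure is that of \'E. Borel's growth lemma, \cite{Borel}. What we contribute is the observation that these devices combine into a direct proof of Theorem \ref{th_main}.

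\subsection{Density in Sobolev spaces}
Let $W^{k,p}(M)$ be the space of functions whose weak covariant derivatives of order $0,\dots,k$ lie in $L^p$, and let $W_0^{k,p}(M)$ be the closure of $C_c^\infty(M)$ in it. The two spaces can differ on a complete manifold, \cite{V,HMRV}. Changing the heights of the steps in our staircase gives the density theorem \cite[Theorem 1.5]{IRV2}, again without (A2)--(A4).

\begin{corollary}\label{cor_dens}
Under the assumptions of Theorem \ref{th_main}, suppose that $\int_{R_1}^{+\infty}\lambda^{1-k}=+\infty$. Then $W_0^{k,p}(M)=W^{k,p}(M)$ for every $p\in[1,+\infty)$.
\end{corollary}

We do not revisit the separate results of \cite{IRV2,HMRV} for $p\leq2$, which require fewer derivatives of the curvature.

\subsection{Plan of the paper}
Notation is fixed in Section \ref{SectNot}. Proposition \ref{prop_cut} is proved in Section \ref{SectCut}, Theorem \ref{th_main} in Section \ref{SectDist}, and Corollary \ref{cor_dens} in Section \ref{SectDens}.

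\section{Notation and conventions}\label{SectNot}

Manifolds are smooth, connected and without boundary. We write $\B_t\subset\R^m$ and $\tB_t(x)\subset T_xM$ for the open balls of radius $t$ about the origin, and $B_t(x)$ for the open geodesic ball about $x$. Lebesgue measure is denoted by $|\cdot|$. On a possibly incomplete manifold, $\inj(p)\geq s$ means that $\exp_p$ is defined on the open ball of radius $s$ and is a diffeomorphism of this ball onto its image. The infimum of the empty set is $+\infty$. In the proofs, $C$ is a positive constant depending only on $m$ and $k$, not necessarily the same at each occurrence.

\section{Cut-off functions at a fixed scale}\label{SectCut}

This section contains the proof of Proposition \ref{prop_cut}. Replacing $g$ with $\varepsilon^{-2}g$, we assume throughout that $\varepsilon=1$, and we set
\[
s\doteq 1/5,\qquad V\doteq\{d(\cdot,K)<s\}.
\]

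\subsection{Bump functions on tangent balls}
We quote the harmonic radius estimate of \cite{Anderson} in its local form; see \cite{HH} or \cite[Theorem 1.2]{Hebey}. The same result is quoted in \cite[Subsection 3.3]{IRV2}.

\begin{proposition}\label{prop_harm}
Given $m$, $k\geq2$ and $s>0$, there are $\rho\in(0,s)$ and $Q>0$ with the following property. Let $(X^m,h)$ be a Riemannian manifold, not necessarily complete, and let $p\in X$. Suppose that at every point of $B_s(p)$ we have $\inj\geq s$ and $|\nabla^j\Ric|\leq1$ for $0\leq j\leq k-2$. Then there is a harmonic chart $\varphi:B_\rho(p)\to\R^m$, with $\varphi(p)=0$, in which the matrix $(h_{ab})$ has eigenvalues in $[1/4,4]$ and $|\partial_\gamma h_{ab}|\leq Q$ for $1\leq|\gamma|\leq k-1$.
\end{proposition}

Let $\rho=\rho(m,k)$ correspond to $s=1/5$, and set $\delta\doteq\rho/12$.

If $d(y,K)<2s$, geodesics from $y$ of length less than $3s$ stay in $U$ and carry no point conjugate to $y$. Hence $\exp_y$ is a local diffeomorphism on $\tB_{3s}(y)$. We always endow this ball with the metric $\tg\doteq\exp_y^*g$. By the Gauss lemma, $|v|$ is the $\tg$-distance of $v$ from the origin. This yields the usual lifting property:
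\begin{itemize}
\item[(L)] if $|v|+\ell<3s$, a smooth path of length $\ell$ starting at $\exp_yv$ has a lift through $\exp_y$ which starts at $v$ and stays in the closed ball of radius $|v|+\ell$ about the origin.
\end{itemize}
Indeed, a partial lift cannot leave that compact ball, and so it can be continued. As for any local diffeomorphism, two lifts of a path which agree at one time agree at all times, and the lifts from $v$ of a continuous family of such paths form a continuous family.

\begin{lemma}\label{lem_bump}
For every $x\in V$,
\begin{equation}\label{eq_vol}
4^{-m}|\B_t|\leq\vol_\tg(\tB_t(x))\leq4^m|\B_t|,\qquad 0<t<\rho.
\end{equation}
Moreover, there is $\eta_x\in C_c^\infty(\tB_{10\delta}(x))$ such that $\eta_x\geq0$, $\eta_x=1$ on $\tB_{2\delta}(x)$, and $|\nabla_\tg^j\eta_x|\leq C$ for $1\leq j\leq k$.
\end{lemma}

\begin{proof}
We first check that $\inj_\tg(v)\geq s$ for every $v\in\tB_s(x)$. This is known, see \cite[Section 3]{DWY}, and we include the argument. Let $y\doteq\exp_xv$, so that $d(y,K)<2s$. Let $v^*\in T_yM$ be the initial velocity of the reversed geodesic $t\mapsto\exp_x((1-t)v)$. For $z\in\tB_{2s}(x)$, use (L) to lift the path $t\mapsto\exp_x(tz)$, $t\in[0,1]$, through $\exp_y$ starting at $v^*$, and call $\sigma(z)$ the endpoint of the lift. The map $\sigma:\tB_{2s}(x)\to\tB_{3s}(y)$ is continuous and $\exp_y\circ\,\sigma=\exp_x$, hence it is a local isometry. Also $\sigma(v)=0$, because for $z=v$ the lift is $(1-t)v^*$.

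The $\tg$-geodesics from $v$ exist and stay in $\tB_{2s}(x)$ up to length $s$, and $\sigma$ sends them to geodesics from $0$, that is, to rays. Thus $\sigma\circ\exp_v^{\tg}=d_v\sigma$ on the ball of radius $s$. Since $d_v\sigma$ is a linear isomorphism, $\exp^\tg_v$ is an injective immersion on that ball, as claimed.

The Ricci bounds pass from $g$ to $\tg$, so Proposition \ref{prop_harm} gives a chart $\varphi:\tB_\rho(x)\to\R^m$ with $\varphi(0)=0$. It changes lengths by a factor between $1/2$ and $2$, whence
\begin{equation}\label{eq_balls}
\B_{t/2}\subset\varphi(\tB_t(x))\subset\B_{2t},\qquad 0<t<\rho.
\end{equation}
For the first inclusion, note that a Euclidean ray from $0$ first leaves $\varphi(\tB_t(x))$ at the image of a point at $\tg$-distance $t$ from the origin. Since the volume density in the chart lies in $[2^{-m},2^m]$, \eqref{eq_vol} follows.

Finally, fix once and for all a non-negative $\eta\in C_c^\infty(\B_{5\delta})$ equal to $1$ on $\B_{4\delta}$, and set $\eta_x\doteq\eta\circ\varphi$. By \eqref{eq_balls}, $\eta_x$ equals $1$ on $\tB_{2\delta}(x)$ and has compact support in $\tB_{10\delta}(x)$. For $j\leq k$, the components of $\nabla^j_\tg\eta_x$ are universal polynomials in the derivatives of $\eta$, in $\tg^{ab}$, and in the derivatives of $\tg_{ab}$ of order at most $k-1$. Hence they are bounded by $C$.
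\end{proof}

\subsection{Counting short geodesics}
For $x,y\in M$ define
\[
N_t(x,y)\doteq\#\{v\in\tB_t(x):\ \exp_xv=y\}.
\]
This is the number of geodesics $[0,1]\to M$ from $x$ to $y$ of length less than $t$.

\begin{lemma}\label{lem_count}
The function $N_t$ is symmetric on $M\times M$. If $y\in V$ and $0<t<\rho$, then
\begin{gather}
N_t(y,x)\leq N_{t+\delta}(y,x')\qquad\text{whenever }d(x,x')<\delta,\label{eq_move}\\
4^{-m}|\B_t|\leq\int_MN_t(y,x)\,d\vol(x)\leq4^m|\B_t|.\label{eq_int}
\end{gather}
\end{lemma}

\begin{proof}
Symmetry is obtained by reversing geodesics. For \eqref{eq_move}, fix a path from $x$ to $x'$ shorter than $\delta$, and lift it by (L) from each preimage of $x$ in $\tB_t(y)$. These lifts end at distinct preimages of $x'$ in $\tB_{t+\delta}(y)$. Lastly, since $\exp_y$ is a local isometry, the integral in \eqref{eq_int} equals $\vol_\tg(\tB_t(y))$ by change of variables, and \eqref{eq_vol} applies.
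\end{proof}

\subsection{Construction of the cut-off}

\begin{proof}[Proof (of Proposition \ref{prop_cut})]
For $x\in V$, project $\eta_x$ to $M$ by setting
\[
\psi_x(y)\doteq\sum_{v\in\tB_{10\delta}(x),\ \exp_xv=y}\eta_x(v).
\]
A partition of unity splits $\eta_x$ into finitely many pieces, each compactly supported in an open set which $\exp_x$ maps isometrically onto its image. Hence $\psi_x\in C_c^\infty(B_{10\delta}(x))$, and the sum can be differentiated term by term. By Lemma \ref{lem_bump} and the symmetry of $N_t$,
\begin{equation}\label{eq_psi}
\psi_x(y)\geq N_{2\delta}(y,x),\qquad|\nabla^j\psi_x|(y)\leq CN_{10\delta}(y,x),\quad1\leq j\leq k.
\end{equation}

Partition the compact set $A\doteq\{d(\cdot,K)\leq\delta\}$ into finitely many non-empty Borel sets $E_i$ of diameter less than $\delta$. Pick $x_i\in E_i$ and define
\[
w\doteq\sum_i\vol(E_i)\,\psi_{x_i}.
\]
Since $11\delta<s$, we have $w\in C_c^\infty(V)$. For $y\in V$ and $x\in E_i$, \eqref{eq_psi} and \eqref{eq_move} give
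\[
\psi_{x_i}(y)\geq N_\delta(y,x),\qquad|\nabla^j\psi_{x_i}|(y)\leq CN_{11\delta}(y,x).
\]
Integrating over $x\in E_i$ and summing over $i$, we get
\[
w(y)\geq\int_AN_\delta(y,x)\,d\vol(x),\qquad|\nabla^jw|(y)\leq C\int_AN_{11\delta}(y,x)\,d\vol(x).
\]
If $y\in K$, then $N_\delta(y,\cdot)$ vanishes outside $A$. So \eqref{eq_int} yields
\[
w\geq c\doteq4^{-m}|\B_\delta|\quad\text{on }K,\qquad|\nabla^jw|\leq C\quad\text{on }M,\quad1\leq j\leq k.
\]
Fix a smooth $\zeta:\R\to[0,1]$ with $\zeta(0)=0$ and $\zeta=1$ on $[1/2,+\infty)$. Then $\beta\doteq\zeta(w/c)$ has compact support in $V\subset U$ and equals $1$ near $K$. By the chain rule, $|\nabla^j\beta|\leq C$ for $1\leq j\leq k$.
\end{proof}

\section{From cut-offs to distance-like functions}\label{SectDist}

\subsection{A common form for the assumptions}
In the setting of Theorem \ref{th_main}, define
\[
\mu(t)\doteq\max\Big\{1,\sup_{[0,t]}\lambda\Big\},\qquad\Lambda\doteq L\mu,
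\]
where $L\doteq\max\{1,1/i_0\}$ in case (a) and $L\doteq\max\{1,mD\}$ in case (b). The function $\Lambda:[0,+\infty)\to[1,+\infty)$ is non-decreasing. By (A1), $\mu\leq\max\{\mu(R_1),\lambda\}$, so that
\begin{equation}\label{eq_comp}
\Lambda\leq L\mu(R_1)\max\{\lambda,1\}.
\end{equation}
In both cases we have, for every $t>0$,
\begin{equation}\label{hyp}\tag{$*$}
\sup_{B_t(o)}|\nabla^j\Ric|\leq\Lambda(t)^{2+j},\quad0\leq j\leq k-2,\qquad\conj(B_t(o))\geq\frac1{\Lambda(t)}.
\end{equation}
In case (a), this is because a geodesic from $x$ meets no conjugate point before length $\inj(x)$. In case (b), $|\Sect|\leq\Lambda(t)^2/m^2$ on $B_t(o)$. This gives the missing bound $|\Ric|\leq\Lambda(t)^2$ and, by Rauch's comparison theorem, $\conj(B_t(o))\geq\pi/\Lambda(t)$. No information on $M$ other than completeness and \eqref{hyp} will be used.

\subsection{Choice of the annuli}\label{subsec_annuli}
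The sets
\[
J_n\doteq\{t\geq0:\ 2^{n-1}<\Lambda(t)\leq2^n\},\qquad n=0,1,2,\dots,
\]
are intervals, possibly empty, degenerate or unbounded, which partition $[0,+\infty)$. Starting from the left endpoint of $J_n$, place in it as many consecutive open intervals of length $2^{-n}$ as will fit. Let $\cI$ be the family of all the intervals $I=(a_I,b_I)$ so obtained. It has the following properties.
\begin{itemize}
\item[(I1)] The intervals are disjoint and have length at most $1$. A bounded set meets only finitely many of them, since it meets only finitely many $J_n$.
\item[(I2)] They cover $[0,+\infty)$ up to a set of measure at most $\sum_{n\geq0}2^{-n}=2$.
\item[(I3)] We have $\Lambda(t)\leq|I|^{-1}$ for all $t<b_I$, and $|I|^{-1}\leq2\Lambda(t)$ for all $t\in I$.
\end{itemize}
Every compact subset of $B_{b_I}(o)$ lies in $B_t(o)$ for some $t<b_I$. Hence, by \eqref{hyp} and (I3), Proposition \ref{prop_cut} applies with $K=\{r\leq a_I\}$ and $\varepsilon=|I|$. We obtain functions $\beta_I\in C_c^\infty(B_{b_I}(o))$ with
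\begin{equation}\label{eq_beta}
0\leq\beta_I\leq1,\qquad\beta_I=1\ \text{ near }\{r\leq a_I\},\qquad|\nabla^j\beta_I|\leq C|I|^{-j},\quad1\leq j\leq k.
\end{equation}
In particular, the derivatives of $\beta_I$ are supported in the annulus $r^{-1}(I)$, and these annuli are pairwise disjoint.

\subsection{Construction of the distance-like function}

\begin{proof}[Proof (of Theorem \ref{th_main})]
Define
\[
u\doteq\sum_{I\in\cI}|I|\,(1-\beta_I).
\]
The sum is locally finite by (I1) and \eqref{eq_beta}, so $u$ is smooth. At each point of $M$, at most one interval contains the value of $r$, and its length is at most $1$. Using (I2), we get
\[
r-3\leq\sum_{b_I\leq r}|I|\leq u\leq\sum_{a_I<r}|I|\leq r+1.
\]
For $1\leq j\leq k$, the tensor $\nabla^ju$ vanishes outside the annuli, while on $r^{-1}(I)$ its norm is at most $C|I|^{1-j}$. By (I3), there is therefore $C_0=C_0(m,k)\geq5$ such that
\[
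|\nabla^ju|\leq C_0\Lambda(r)^{j-1}\quad\text{on }M,\qquad1\leq j\leq k.
\]
The function $H\doteq(u+3)/C_0$ then satisfies
\[
\frac r{C_0}\leq H\leq\frac{r+4}5\leq\max\{r,1\},\qquad|\nabla^jH|\leq\Lambda(r)^{j-1},\quad1\leq j\leq k.
\]
It is an exhaustion function, because $M$ is complete. The case $j=1$ is (ii). In view of \eqref{eq_comp}, both (i) and (iii) hold with the constant $\max\{C_0,(L\mu(R_1))^{k-1}\}$.
\end{proof}

\section{Application to the density problem}\label{SectDens}

\begin{proof}[Proof (of Corollary \ref{cor_dens})]
We keep the notation of Section \ref{SectDist}. On $[R_1,+\infty)$ we have $\lambda\geq\lambda(R_1)>0$, so by \eqref{eq_comp} the ratio $\Lambda/\lambda$ is bounded there. Together with (I2), (I3) and $\Lambda\geq1$, this gives
\[
+\infty=\int_0^{+\infty}\Lambda^{1-k}\leq2+2^{k-1}\sum_{I\in\cI}|I|^k.
\]
Given $R>1$, by (I1) we can thus choose a finite family $\mathcal F\subset\cI$ of intervals contained in $(R,+\infty)$ such that $S\doteq\sum_{I\in\mathcal F}|I|^k\geq R$. Set
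\[
\chi_R\doteq\frac1S\sum_{I\in\mathcal F}|I|^k\beta_I\in C_c^\infty(M).
\]
Then $0\leq\chi_R\leq1$ and $\chi_R=1$ on $B_R(o)$. Since the annuli are disjoint and $|I|\leq1$, \eqref{eq_beta} gives $|\nabla^j\chi_R|\leq C/R$ for $1\leq j\leq k$.

For $f\in C^\infty(M)\cap W^{k,p}(M)$ and $0\leq j\leq k$, the Leibniz rule now yields
\[
\|\nabla^j(f-\chi_Rf)\|_{L^p(M)}\leq\|\nabla^jf\|_{L^p(M\setminus B_R(o))}+\frac CR\sum_{l<j}\|\nabla^lf\|_{L^p(M)},
\]
which tends to $0$ as $R\to+\infty$. Hence $f\in W_0^{k,p}(M)$. This concludes the proof, since $C^\infty(M)\cap W^{k,p}(M)$ is dense in $W^{k,p}(M)$ on every Riemannian manifold, \cite{GGP}.
\end{proof}

\end{document}
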